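\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{rem}{Remark}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Sol}{\operatorname{Sol}}

\title[Solutions and $p$-curvature of qKZ equations]{All Solutions of qKZ Equations in Characteristic $p$\\ Come from the KZ Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the rational qKZ equations with values in any module over the symmetric group, for example, in any weight subspace of a tensor power of the vector representation of $\mathfrak{gl}_N$. We construct an explicit operator that transforms the equivariant polynomial solutions of the differential KZ equations into solutions of the qKZ equations. In characteristic $p$, with step in $\F_p^\times$, it produces a basis of all solutions. We also determine the $p$-curvature for every step. If the step lies in $\F_p^\times$ and $p$ exceeds the number of variables, the $p$-curvature is conjugate to the exponential of the $p$-curvature of the KZ connection. For the other steps it is isospectral to a Frobenius twist of the XXX operators, as expected by Etingof and Varchenko. As an application, we compute the dimension of the space of solutions of the $\mathfrak{sl}_2$ KZ and qKZ equations in every weight, for step $\pm2$, an odd number of variables, and large $p$.
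\end{abstract}

\maketitle

\section{Introduction}

The Knizhnik--Zamolodchikov (KZ) equations \cite{KZ} are differential equations for conformal blocks, and the qKZ equations \cite{FR} are their difference deformation. Over the complex numbers, both systems are solved by hypergeometric integrals. In characteristic $p$, the integrals are replaced by polynomials called the $p$-hypergeometric solutions. They were constructed in \cite{SV} for the KZ equations and in \cite{MV1} for the qKZ equations. The basic problem is to find all solutions and to describe the $p$-curvature, which is the obstruction to their existence.

Let $L$ be the vector representation of $\mathfrak{sl}_2$. In \cite{VV}, the problem was solved for the KZ equations with values in the space $\Sing L^{\otimes n}[n-2]$ of singular vectors of weight $n-2$. In \cite{MV2}, Mukhin and Varchenko found all solutions of the qKZ equations with values in the same space. They degenerate the qKZ equations to the KZ equations, which bounds the number of solutions from above, and the $p$-hypergeometric solutions attain the bound.

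In \cite{BMV}, it was discovered that in lower weights the KZ equations may have solutions which are not $p$-hypergeometric. So this argument does not extend to arbitrary weights.

In this paper, we reverse the degeneration, for all weights and all Lie algebras $\mathfrak{gl}_N$ at once.

Let $\K$ be a field of characteristic $p$, $\ka\in\K^\times$, and $W$ a finite-dimensional $\K[S_n]$-module. The main example is a subspace of singular vectors of a given weight in $(\K^N)^{\otimes n}$. We write the KZ and qKZ equations for $W$-valued functions $f(z_1,\dots,z_n)$ and $F(y_1,\dots,y_n)$ as
\[
\nabla_af=0,\qquad F(y_1,\dots,y_a-\ka,\dots,y_n)=K_a(y;\ka)F(y),\qquad a=1,\dots,n,
\]
see \eqref{K} and \eqref{KZ}. The group $S_n$ acts on the solutions of both systems. The invariant solutions are called equivariant for KZ and symmetric for qKZ. Our first theorem holds over any commutative ring, for example, modulo any integer.

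\begin{thm}\label{thm1}
Let $A$ be a commutative ring, $\ka\in A$, and $W$ an $A[S_n]$-module. There is an explicit $A$-linear bijection $\Psi\colon W[z]\to W[y]$, preserving top-degree parts, such that $f$ is an equivariant solution of the KZ equations if and only if $\Psi(f)$ is a symmetric solution of the qKZ equations.
\end{thm}

See Section \ref{sec Psi}. In characteristic $p$, there are two cases, $\ka\in\F_p^\times$ and $\ka\in\K\setminus\F_p$.

\begin{thm}\label{thm2}
Let $\ka\in\F_p^\times$. The space of rational solutions of the KZ equations has a basis $f_1,\dots,f_m$ over $\K(z_1^p,\dots,z_n^p)$ consisting of homogeneous equivariant polynomials. For any such basis, every rational solution of the qKZ equations is uniquely a linear combination of $\Psi(f_1),\dots,\Psi(f_m)$ whose coefficients are rational functions in $y_1^p-y_1,\dots,y_n^p-y_n$.
\end{thm}

See Section \ref{sec all}. Thus the solution spaces of the two systems have the same dimension, for every $p$.

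Let $\psi_a(z)=\nabla_a^p$ and $C_a(y)$ be the $p$-curvature operators of the KZ and qKZ connections. In the next two theorems, $\K$ is algebraically closed.

\begin{thm}\label{thm3}
Let $\ka\in\F_p^\times$.
\begin{enumerate}
\item[(i)] Every symmetric polynomial without constant term vanishes on $(C_1-1,\dots,C_n-1)$ and on $(\psi_1,\dots,\psi_n)$. In particular, $(C_a-1)^n=\psi_a^n=0$.
\item[(ii)] Let $p>n$. Let $y,z\in\K^n$ be such that $y_i-y_j\notin\F_p$ for $i\ne j$ and $z_i^p=y_i^p-y_i$ for all $i$. Then there is $G\in GL(W)$ such that
\[
G\,C_a(y)\,G^{-1}=\exp\psi_a(z),\qquad a=1,\dots,n.
\]
\end{enumerate}
\end{thm}

See Section \ref{sec Fp}.

\begin{thm}\label{thm4}
Let $\ka\in\K\setminus\F_p$. Put $v_i=(y_i^p-\ka^{p-1}y_i)/(1-\ka^{p-1})$, and assume that $v_i-v_j\neq1$ for all $i,j$. Then the operators $C_1(y),\dots,C_n(y)$ have the same joint eigenvalues, with multiplicities, as the XXX operators $K_1(v;0),\dots,K_n(v;0)$. If $p>n$ and $y$ is generic, the two collections are simultaneously conjugate.
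\end{thm}

See Section \ref{sec not}, where we also allow a twist. An isospectrality of this kind was expected in \cite[Section 6]{EV} for the difference analogs of periodic pencils. Related results at roots of unity are in \cite{KoS}. In \cite{TV}, eigenvectors of the $p$-curvature were constructed for $\mathfrak{gl}_2$ by a Bethe ansatz, and their completeness was proved on the subspace of degree one. Our proof does not use the Bethe ansatz.

Finally, we count solutions. Theorem \ref{thm hook} gives the answer for all $\ka\in\F_p^\times$ when $W$ is an exterior power of the standard module. It implies the following formula, which is new for the KZ equations as well. The KZ equations with $l=2,3$ were analyzed in \cite{BMV}.

\begin{thm}\label{thm5}
Let $n=2g+1$, $1\le l\le g$, and $\ka=\pm2$. For all but finitely many $p$, the spaces of solutions of the KZ and qKZ equations with values in $\Sing L^{\otimes n}[n-2l]$ have dimension
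\[
\sum_{0\le j<l/2}\frac{g-l+1}{g-l+1+j}\binom{l-j-1}{j}\binom{g-j}{l-2j}.
\]
\end{thm}

See Section \ref{sec 2}. For general $\ka$ and $W$, we identify the qKZ problem with the KZ problem but do not obtain a closed formula for the dimension. We also do not treat tensor products of representations other than the vector representation.

The idea of the proofs is that the two systems are two localizations of one standard module over the rational Cherednik algebra, and that both $p$-curvatures come from the center of that algebra. We use several known constructions. The relation between Dunkl operators and the KZ equations is in \cite{DJO}, the embedding of the rational Cherednik algebra into the trigonometric one is in \cite{Su}, and the realization by difference operators, with its relation to the qKZ equations, is due to Cherednik \cite{Ch}. For trivial $W$, the operator $\Psi$ is a version of the operator of Knop and Sahi \cite{KnS} which sends Jack polynomials to interpolation polynomials. The center in characteristic $p$ was studied in \cite{BFG}, and changes of coordinates in Cherednik algebras in \cite{E}.

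\section{Difference qKZ equations}

\subsection{Notations}
Let $n\ge2$. We write $P_\si$ for the action of $\si\in S_n$ on $W$, and $P_{ij}$ for the action of a transposition. Let $c=(12)(23)\cdots(n-1,n)$, so that $c(i)=i+1$ modulo $n$. For a function $F$, put $F^\si(y)=F(y_{\si(1)},\dots,y_{\si(n)})$. We denote the elementary symmetric polynomials by $e_m$. Expressions such as $z^p$ or $u/C$ are understood coordinatewise.

\subsection{qKZ equations}
Let $R_{ij}(x)=(x-P_{ij})/(x-1)$ and
\begin{equation}\label{K}
\begin{split}
K_a(y;\ka)={}&R_{a,a-1}(y_a-y_{a-1}-\ka)\cdots R_{a,1}(y_a-y_1-\ka)\\
&\times R_{a,n}(y_a-y_n)\cdots R_{a,a+1}(y_a-y_{a+1}).
\end{split}
\end{equation}
Let $T_a$ be the shift $y_a\mapsto y_a-\ka$. Define operators on $W$-valued functions by
\[
\tau_a=T_a^{-1}K_a(y;\ka),\qquad r_iF=P_{i,i+1}R_{i,i+1}(y_{i+1}-y_i)F^{(i,i+1)}.
\]
The qKZ equations are $\tau_aF=F$. It is a standard consequence of the Yang--Baxter and unitarity equations that the $r_i$ generate an action $\si\mapsto r_\si$ of $S_n$, that the $\tau_a$ commute, and that $r_\si\tau_ar_\si^{-1}=\tau_{\si(a)}$. Moreover,
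\begin{equation}\label{cyc}
(\tau_1r_cF)(y)=P_cF(y_2,\dots,y_n,y_1+\ka).
\end{equation}
A solution is \emph{symmetric} if it is fixed by all $r_i$. Equivalently, a symmetric solution is a function fixed by all $r_i$ and by $\tau_1r_c$. These are the symmetric qKZ equations of \cite{MV1}. The definitions make sense over any commutative ring, since the denominators are not zero divisors.

Over a field $\K$, let $\cT$ be the abstract algebra with $\K(y)$-basis $\tau^\mu r_\si$, $\mu\in\mathbb Z^n$, $\si\in S_n$, where the $\tau_a$ commute and
\[
\tau_af=(T_a^{-1}f)\tau_a,\qquad r_\si f=f^\si r_\si,\qquad r_\si\tau_a=\tau_{\si(a)}r_\si,\qquad r_\si r_{\si'}=r_{\si\si'}.
\]
The operators above define an action of $\cT$ on $W(y)=\K(y)\otimes W$.

\subsection{$p$-curvature of the qKZ connection}
In characteristic $p$, put
\[
C_a=\tau_a^p,\qquad u_a=y_a^p-\ka^{p-1}y_a=\prod_{m\in\F_p}(y_a-m\ka).
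\]
The element $C_a$ acts on $W(y)$ as the $p$-curvature operator $C_a(y)=(T_a^{p-1}K_a)\cdots(T_aK_a)K_a$. For $\ka\ne0$, the center of $\cT$ is $\K(u)[C_1^{\pm1},\dots,C_n^{\pm1}]^{S_n}$.

\subsection{Differential KZ equations}
The KZ equations are $\nabla_af=0$, where
\begin{equation}\label{KZ}
\nabla_a=\ka\frac{\partial}{\partial z_a}-\sum_{j\ne a}\frac{P_{aj}-1}{z_a-z_j}.
\end{equation}
Put $s_\si f=P_\si f^\si$. We write $s_{ij}$ for transpositions and $s_i=s_{i,i+1}$. A solution is \emph{equivariant} if it is fixed by all $s_\si$.

Let $\cD$ be the abstract algebra with $\K(z)$-basis $\nabla^\mu s_\si$, where the $\nabla_a$ commute, $[\nabla_a,f]=\ka\,\partial f/\partial z_a$, and $S_n$ permutes the indices. It acts on $W(z)$. In characteristic $p$, put
\[
\psi_a=\nabla_a^p,\qquad \xi_a=z_a^p.
\]
For $\ka\ne0$, the center of $\cD$ is $\K(\xi)[\psi_1,\dots,\psi_n]^{S_n}$.

\section{From KZ solutions to qKZ solutions}

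\subsection{Cherednik algebra}
Let $H$ be the rational Cherednik algebra \cite{EG} over $A$. It is generated by commuting elements $z_i$, commuting elements $D_i$, and the group $\{s_\si\}\cong S_n$, which permutes the indices, with the relations
\[
[D_i,z_j]=s_{ij}\quad(i\ne j),\qquad [D_i,z_i]=\ka-\sum_{j\ne i}s_{ij}.
\]
The monomials $z^\mu s_\si D^\nu$ form a basis of $H$. The algebra acts on $M=W[z]$ by the Dunkl operators
\begin{equation}\label{Dunkl}
D_if=\ka\frac{\partial f}{\partial z_i}-\sum_{j\ne i}P_{ij}\frac{f-f^{(ij)}}{z_i-z_j},
\qquad\text{that is,}\qquad
D_i=\nabla_i-\sum_{j\ne i}\frac1{z_i-z_j}(1-s_{ij}).
\end{equation}
The module $M$ is induced from the $A[D]\rtimes S_n$-module $W$ on which $D_i=0$. Put
\[
X_i=1+D_i,\qquad Y_i=z_iX_i-\sum_{j>i}s_{ij},\qquad \pi=X_1s_c=s_cX_n.
\]

\begin{lem}\label{lem rel}
The elements $Y_i$ commute. For any polynomial $f$,
\[
s_if(Y)=f^{(i,i+1)}(Y)s_i-\frac{f-f^{(i,i+1)}}{y_i-y_{i+1}}\Big|_{y=Y},\qquad
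\pi f(Y)=f(Y_2,\dots,Y_n,Y_1+\ka)\pi.
\]
\end{lem}

\begin{proof}
Put $B_i=z_iX_i$ and $J_i=\sum_{j>i}s_{ij}$. The Jucys--Murphy elements $J_i$ commute. For $i<j$, we have $[B_i,J_j]=0$ and $[B_i,B_j]=(B_i-B_j)s_{ij}=[J_i,B_j]$. Hence $[Y_i,Y_j]=0$.

The first formula follows from $s_iY_is_i=Y_{i+1}-s_i$ and $[s_i,Y_j]=0$ for $j\ne i,i+1$. For $i<n$, we have $s_cY_is_c^{-1}=Y_{i+1}-s_{1,i+1}$ and $[X_1,Y_{i+1}]=X_1s_{1,i+1}$. Hence $\pi Y_i=Y_{i+1}\pi$. Finally, $\pi Y_n=X_1z_1\pi$ and $X_1z_1=Y_1+\ka$.
\end{proof}

\subsection{The operator $\Psi$}\label{sec Psi}
Define
\[
\Phi\colon W[y]\to W[z],\qquad f(y)w\mapsto f(Y)w\quad (w\in W).
\]
The operator $Y_i-z_i$ preserves the degree. Hence, if we identify $y$ with $z$, the operator $1-\Phi$ lowers the degree. So $\Phi$ is invertible, and we define
\[
\Psi=\Phi^{-1}=\sum_{m\ge0}(1-\Phi)^m.
\]
The sum is finite on each polynomial, and $\Psi$ preserves top-degree parts.

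\begin{exmp}
The definition also makes sense for $n=1$. Then $(Y-m\ka)z^m=z^{m+1}$, and $\Psi(z^m)$ is the Pochhammer polynomial $y(y-\ka)\cdots(y-(m-1)\ka)$.
\end{exmp}

\begin{proof}[Proof of Theorem \ref{thm1}]
Transport the action of $H$ to $W[y]$ by $\Psi$. We have $\pi w=P_cw$ for $w\in W$. By Lemma \ref{lem rel}, $s_i$ acts as $F\mapsto P_{i,i+1}F^{(i,i+1)}-(F-F^{(i,i+1)})/(y_i-y_{i+1})$, and $\pi$ acts by the right-hand side of \eqref{cyc}. In other words,
\begin{equation}\label{iq}
Y_i\mapsto y_i,\qquad s_i\mapsto 1+\frac{y_i-y_{i+1}+1}{y_i-y_{i+1}}(r_i-1),\qquad \pi\mapsto\tau_1r_c.
\end{equation}
Hence $\Psi(f)$ is a symmetric solution if and only if $f$ is fixed by all $s_i$ and by $\pi$. This means that $f$ is $S_n$-invariant and $D_if=0$ for all $i$. For an invariant $f$, we have $D_if=\nabla_if$ by \eqref{Dunkl}.
\end{proof}

\subsection{All solutions for $\ka\in\F_p^\times$}\label{sec all}

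\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\Sol_d$ and $\Sol_q$ be the spaces of rational solutions of the KZ and qKZ equations. They are vector spaces over $\K(\xi)$ and $\K(u)$, of dimensions $m$ and $m'$, say. As usual, solutions independent over these fields of constants are independent over the field of all rational functions.

The group $S_n$ acts on $\Sol_d$ and $\Sol_q$ semilinearly, by $s_\si$ and $r_\si$. By Galois descent, both spaces have bases of invariant solutions. Every nonzero polynomial divides a nonzero element of $\Lambda_d=\K[\xi]^{S_n}$, respectively of $\Lambda_q=\K[u]^{S_n}$. So we may clear denominators. Thus the modules $\mathcal M_d$ and $\mathcal M_q$ of invariant polynomial solutions have ranks $m$ and $m'$ over $\Lambda_d$ and $\Lambda_q$. The module $\mathcal M_d$ is graded, which proves the first statement.

The polynomials $\Psi(f_i)$ are linearly independent, since their top-degree parts are. It remains to show that $m'\le m$. Let $\lambda(t)$ be the dimension of the space of elements of degree at most $t$ in $\Lambda_d$, or equivalently in $\Lambda_q$. The $\Lambda_d$-module $\mathcal M_d\subset W[z]$ is finitely generated, so some nonzero element of $\Lambda_d$ multiplies it into $\bigoplus\Lambda_df_i$. By Theorem \ref{thm1}, there is $t_0$ such that, for all $t$,
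\[
m'\lambda(t-t_0)\le\dim(\mathcal M_q)_{\le t}=\dim(\mathcal M_d)_{\le t}\le m\lambda(t+t_0).
\]
The function $\lambda(t)$ is asymptotic to a multiple of $t^n$. Hence $m'\le m$.
\end{proof}

\section{Central elements}\label{sec center}

From now on, $\K$ is a field of characteristic $p$, $\ka\in\K^\times$, and $Z$ is the center of $H$.

\subsection{Two realizations of the Cherednik algebra}
Formula \eqref{Dunkl} defines a homomorphism $\iota_d\colon H\to\cD$. It is injective, as one sees from the terms of highest order in $\nabla$.

\begin{lem}
There is a homomorphism $\iota_q\colon H\to\cT$ satisfying \eqref{iq}. We have $\Psi(hf)=\iota_q(h)\Psi(f)$ for $h\in H$ and $f\in M$.
\end{lem}

\begin{proof}
The operators $X_i$ are invertible on $M$, since the $D_i$ are locally nilpotent. On $M$ we have $X_n=s_c^{-1}\pi$ and $z_n=Y_n\pi^{-1}s_c$, and the other $X_i$, $z_i$ are conjugate to these. So \eqref{iq} assigns an element of $\cT$ to each generator of $H$, and $\Psi$ intertwines the generator with this element.

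The coefficients of these elements lie in the ring obtained from $\mathbb Z[\ka,y]$ by inverting all $y_i-y_j+m\ka$, $i\ne j$, $m\in\mathbb Z$. So it suffices to check the required relations over $\mathbb Q(\ka)$. Take $W$ trivial. Then the relations hold on all polynomials in $y$. Over $\mathbb Q(\ka)$, no nonzero element of $\cT$ annihilates all polynomials, by the linear independence of characters.
\end{proof}

Both $\iota_d$ and $\iota_q$ send central elements to central elements. For example, an element commuting with the right-hand sides of \eqref{iq} commutes with $\K(y)$, with all $r_i$, and with $\tau_1$. Put $U_i=Y_i^p-\ka^{p-1}Y_i$.

\begin{lem}\label{lem central}
For a symmetric polynomial $f$, the elements $f(z^p)$, $f(D^p)$, $f(U)$ lie in $Z$. The element $f(D^p)$ acts on $W(z)$ and on $W(y)$ as the scalar $f(0)$.
\end{lem}

\begin{proof}
The element $f(z^p)$ is central in $\cD$, hence in $H$. The automorphism of $H$ given by $z_i\mapsto-D_i$, $D_i\mapsto z_i$ shows that $f(D^p)$ is central. By Lemma \ref{lem rel}, $f(U)$ commutes with $Y_i$, $s_i$, $\pi$, hence with all $X_i$ and with $z_nX_n$. Since $X_n$ is not a zero divisor, $f(U)$ commutes with $z_n$. Finally, $f(D^p)$ acts on $W$ as $f(0)$ and commutes with multiplication by functions.
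\end{proof}

\subsection{Central elements as difference operators}
For $I\subset\{1,\dots,n\}$ with complement $\bar I$, put
\[
\Gamma_I(y;\eta)=\prod_{i\in\bar I,\,j\in I}\frac{y_i-y_j+\eta}{y_i-y_j}.
\]

\begin{lem}\label{lem Mac}
Let $\eta=1-\ka^{p-1}$. Then
\[
\iota_q\big(e_m(X^p)\big)=\sum_{|I|=m}\Gamma_I(u;\eta)\prod_{i\in I}C_i,\qquad
\iota_q\big(e_m(z^p)\big)=\sum_{|I|=m}\Gamma_{\bar I}(u;\eta)\prod_{i\in I}u_iC_i^{-1}.
\]
\end{lem}

\begin{proof}
Identify the subalgebra $\cT_0=\K(y)[\tau^{\pm1}]$ with the left $\cT$-module $\cT/\sum_i\cT(r_i-1)$. By \eqref{iq}, a vector of this module is fixed by the $\iota_q(s_i)$ if and only if it is fixed by the $r_i$. For $h\in H$ commuting with $S_n$, put $\mathcal L(h)=\iota_q(h)\cdot1\in\cT_0$. This vector is $S_n$-invariant, and therefore $\mathcal L(hh')=\mathcal L(h)\mathcal L(h')$. For $h\in Z$, we have $\mathcal L(h)=\iota_q(h)$.

We first recall the computation of the Macdonald-type operators
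\begin{equation}\label{Mac}
\mathcal L(e_m(X))=\sum_{|I|=m}\Gamma_I(y;1)\prod_{i\in I}\tau_i,\qquad
\mathcal L(e_m(z))=\sum_{|I|=m}\Gamma_{\bar I}(y;1)\prod_{i\in I}y_i\tau_i^{-1}.
\end{equation}
Since $X_1\cdots X_m=\pi^ms_c^{-m}$, we have $\iota_q(X_1\cdots X_m)\cdot1=\tau_1\cdots\tau_m$. Hence $\mathcal L(e_m(X))=\sum_\si\iota_q(s_\si)\cdot\tau_1\cdots\tau_m$, where $\si$ runs over the shortest representatives of $S_n/(S_m\times S_{n-m})$. By \eqref{iq}, $\iota_q(s_\si)$ is a combination of the $r_{\si'}$ with $\si'\le\si$ in the Bruhat order. The coefficient of $r_\si$ is the product of the factors $(y_i-y_j+1)/(y_i-y_j)$ over all $i<j$ with $\si^{-1}(i)>\si^{-1}(j)$. Only the longest representative contributes to the term with $I=\{n-m+1,\dots,n\}$, and it gives $\Gamma_I(y;1)$. The other terms are determined by $S_n$-invariance.

The second formula in \eqref{Mac} is proved in the same way. One starts from $z_{n-m+1}\cdots z_n=(z_ns_c^{-1})^ms_c^m$ and $\iota_q(z_ns_c^{-1})=y_n\tau_n^{-1}r_c^{-1}$, which give $\iota_q(z_{n-m+1}\cdots z_n)\cdot1=\prod_{i>n-m}y_i\tau_i^{-1}$.

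Now $e_m(X^p)=e_m(X)^p$ is central, so its image equals $\mathcal L(e_m(X))^p$ and involves only monomials $\tau^\mu$ with $\mu\in p\mathbb Z^n$. A product of $p$ summands in \eqref{Mac} has such an exponent only if the $p$ subsets $I$ coincide. Thus the image is the sum of the $p$-th powers of the summands. The same holds for $e_m(z^p)$. These $p$-th powers are computed by the identity
\[
\prod_{k\in\F_p}\frac{y_i-y_j+k\ka+1}{y_i-y_j+k\ka}=\frac{u_i-u_j+\eta}{u_i-u_j}.\qedhere
\]
\end{proof}

\section{$p$-curvature for $\ka\in\F_p^\times$}\label{sec Fp}

In this section, $\K$ is algebraically closed and $\ka\in\F_p^\times$. Then $\eta=0$ and $u_i=y_i^p-y_i$. Since $X_i^p=1+D_i^p$, Lemma \ref{lem Mac} says that, for any symmetric polynomial $f$,
\begin{equation}\label{qcenter}
\iota_q(f(D^p))=f(C-1),\qquad \iota_q(f(z^p))=f(u/C).
\end{equation}

\subsection{Comparison of the centers}

\begin{lem}\label{lem dcenter}
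For any symmetric polynomial $f$, we have $\iota_d(f(D^p))=f(\psi)$.
\end{lem}

\begin{proof}
Adjoin a variable $\ep$ and write $y_i=z_i/\ep$, $\tau_i=1+\ep\Delta_i$ in $\cT$. Let $O\subset\K(\ep,z)$ be the local ring of the divisor $\ep=0$. The $O$-span of the monomials $\Delta^\mu r_\si$ is a ring. Its quotient by $\ep$ is $\cD$, with $\Delta_i\mapsto\nabla_i$ and $r_\si\mapsto s_\si$. We have $\iota_q(s_i)=r_i+\ep(z_i-z_{i+1})^{-1}(r_i-1)$. Therefore
\[
\iota_q(X_1)=\tau_1r_1\cdots r_{n-1}\,\iota_q(s_{n-1}\cdots s_1)\equiv1+\ep\Big(\Delta_1-\sum_{j>1}\frac1{z_1-z_j}(1-r_{(1j)})\Big)\pmod{\ep^2}.
\]
Thus $\iota_q(D_i)/\ep$ reduces to $\iota_d(D_i)$ for $i=1$, and by conjugation for all $i$. Also, $(C_i-1)/\ep^p=\Delta_i^p$ reduces to $\psi_i$. Divide the identity $\iota_q(e_m(D^p))=e_m(C-1)$ by $\ep^{pm}$ and reduce modulo $\ep$.
\end{proof}

Formula \eqref{qcenter} and Lemmas \ref{lem central}, \ref{lem dcenter} prove Theorem \ref{thm3}(i).

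Assume now that $p>n$. If $n=2$, then $W$ is a sum of trivial and sign modules. On the sign module, $K_1=(y_1-y_2+1)/(y_1-y_2-1)$, and $(z_1-z_2)^m$ solves the KZ equations when $\ka m=-2$. So $C_a=1$ and $\psi_a=0$, and part (ii) holds. In the rest of this section, $n\ge3$.

By means of $\iota_d$, we regard an element $\zeta\in Z$ as a function $\zeta(\xi,\psi)$. Put $\delta=\prod_{i\ne j}(\xi_i-\xi_j)\in Z$. By \eqref{Dunkl}, we have $\nabla_i\in\iota_d(H)[\delta^{-1}]$. Hence every $S_n$-invariant polynomial in $\xi,\psi$ lies in $Z$ after multiplication by a power of $\delta$. In particular, the field of fractions of $Z$ is $\K(\xi,\psi)^{S_n}$.

\begin{lem}\label{lem match}
Let $S_n$ act diagonally on independent variables $a_1,\dots,a_n$, $b_1,\dots,b_n$. Let $\theta\colon Z\to\K(a,b)^{S_n}$ be a homomorphism of $\K$-algebras such that $\theta(f(z^p))=f(a)$ and $\theta(f(D^p))=f(b)$ for all symmetric $f$. Then $\theta(\zeta)=\zeta(a,b)$ for all $\zeta\in Z$.
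\end{lem}

\begin{proof}
The domain $Z$ and its image both have transcendence degree $2n$, so $\theta$ is injective. Extend it to an embedding of $\K(\xi,\psi)$ into an algebraic closure of $\K(a,b)$. The embedding sends the set $\{\xi_i\}$ to $\{a_i\}$ and, by Lemma \ref{lem dcenter}, the set $\{\psi_i\}$ to $\{b_i\}$. After composing with a permutation, we have $\theta(\xi_i)=a_i$ and $\theta(\psi_i)=b_{\si(i)}$ for some $\si\in S_n$. The element $\theta(\sum\xi_i\psi_i)=\sum a_ib_{\si(i)}$ is $S_n$-invariant. Hence $\si$ is central in $S_n$, and $\si=1$.
\end{proof}

Applying the lemma to \eqref{qcenter}, we obtain
\begin{equation}\label{match}
\iota_q(\zeta)=\zeta(u/C,\,C-1),\qquad\zeta\in Z.
\end{equation}
In particular, since $\iota_q(f(U))=f(u)$, the element $f(U)$ is the function $f(\xi(1+\psi))$.

\subsection{A change of coordinate}
The two connections are linear over different subalgebras of the center, generated by the elements $f(\xi)$ and $f(\xi(1+\psi))$. We now match these subalgebras by an automorphism of $M$. Put $E(x)=\sum_{m=0}^nx^m/m!$.

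\begin{lem}\label{lem Theta}
There is a $\K$-linear bijection $\Theta\colon M\to M$ with the following property. If $\zeta\in Z$ is a polynomial in $\xi,\psi$, then $\Theta\zeta\Theta^{-1}$ acts on $M\subset W(z)$ as the matrix function
\[
\zeta\big(\xi/\exp\psi(z),\ \exp\psi(z)-1\big).
\]
\end{lem}

\begin{proof}
Let $\cD'$ be a copy of $\cD$ with generators $x_i$, $\nabla_i'$. Composing $\iota_d$ with the automorphism $z_i\mapsto-D_i$, $D_i\mapsto z_i$, we obtain an embedding
\[
\iota'\colon H\to\cD',\qquad D_i\mapsto x_i,\qquad z_i\mapsto-\nabla_i'+\sum_{j\ne i}\frac1{x_i-x_j}(1-s_{ij}).
\]
By Lemmas \ref{lem dcenter} and \ref{lem match},
\begin{equation}\label{match'}
\iota'(\zeta)=\zeta\big(-(\nabla')^p,\,x^p\big),\qquad\zeta\in Z.
\end{equation}

Let $H_0$ be obtained from $H$ by inverting the central elements $f(D^p)$ with $f$ symmetric and $f(0)\ne0$. It contains all rational functions in $D$ which are regular at the origin. It embeds into $\cD'$, and it acts on $M$ by Lemma \ref{lem central}.

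Let $\alpha$ be the endomorphism of $\cD'$ which fixes $S_n$ and is given by the change of coordinate
\[
\alpha(x_i)=E(x_i)-1,\qquad\alpha(\nabla_i')=E'(x_i)^{-1}\nabla_i'.
\]
It sends $H$ to $H_0$. Indeed, $\alpha(D_i)=E(D_i)-1$ and
\[
\alpha(z_i)=E'(D_i)^{-1}z_i+\sum_{j\ne i}\gamma(D_i,D_j)(1-s_{ij}),\qquad
\gamma(x,x')=\frac1{E(x)-E(x')}-\frac1{E'(x)(x-x')},
\]
and $\gamma$ is regular at the origin.

The elements $\alpha(D_i)$ annihilate $W$. Since $M$ is an induced module, there is a map $\Theta\colon M\to M$, identical on $W$, such that $\Theta h=\alpha(h)\Theta$ for $h\in H$. It sends $f(z)w$ to $f(\alpha(z))w$. The operators $\alpha(z_i)-z_i$ do not raise the degree, so $\Theta$ is bijective.

The $p$-th power of the derivation $E'(x)^{-1}\partial/\partial x$ of $\K(x)$ is a derivation annihilating $E(x)$, so it is zero. Hence $\alpha(\nabla_i')^p$ commutes with all functions, and it equals its leading term $E'(x_i)^{-p}(\nabla_i')^p$. The coefficients of $E$ lie in $\F_p$. Therefore $\alpha(\zeta)$ is central in $H_0$ for $\zeta\in Z$, and \eqref{match'} shows that it is the function $\zeta\big(\xi/E'(\psi),E(\psi)-1\big)$. On $W(z)$ we have $\psi_i^n=0$, so that $E(\psi_i)=E'(\psi_i)=\exp\psi_i$.
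\end{proof}

\subsection{Proof of Theorem \ref{thm3}(ii)}
Denote the two given points by $y^0$ and $z^0$. The numbers $u_i^0=(y_i^0)^p-y_i^0=(z_i^0)^p$ are distinct. Let $M_q$ and $M_d$ be the quotients of $M$ by the images of all operators $f(U)-f(u^0)$ and $f(z^p)-f(u^0)$, respectively, where $f$ is symmetric. By Lemma \ref{lem Theta}, we have $\Theta f(U)\Theta^{-1}=f(z^p)$. Hence $\Theta$ induces a bijection $M_q\to M_d$.

Choose $\nu$ so large that the polynomials
\[
\zeta_k=\delta^\nu\sum_i\xi_i^k(1+\psi_i)^{k+1},\qquad k=0,\dots,n-1,
\]
lie in $Z$. We compute the operators $t_k=\delta^{-\nu}\zeta_k$ on $M_q$ in two ways.

First, $\Psi$ identifies $M_q$ with the direct sum of the fibers of $W[y]$ over the orbit of $y^0$ under the group $\F_p^n\rtimes S_n$. Indeed, the equations $f(u)=f(u^0)$ define this orbit as a reduced scheme with $n!\,p^n$ points. The operators $\tau_i$ and $r_i$ are regular and invertible at these points. By \eqref{match}, $\delta$ acts as $\prod_{i\ne j}(u_i/C_i-u_j/C_j)$, which is invertible because the $C_i$ are commuting and unipotent. Also by \eqref{match}, $t_k$ acts as $\sum_iu_i^kC_i(y)$. This operator commutes with all $\tau_i$ and $r_i$, so all the fibers are isomorphic as modules over $\K[t_0,\dots,t_{n-1}]$. Thus
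\[
M_q\cong W_q^{\oplus n!p^n},\qquad\text{where } W_q=W,\quad t_k=\sum_i(u_i^0)^kC_i(y^0).
\]

Second, transport the operators $t_k$ to $M_d$ by $\Theta$. By Lemma \ref{lem Theta}, they act as $\sum_i\xi_i^k\exp\psi_i(z)$. The space $M_d$ is a sum of $n!$ summands, which are permuted by $S_n$ and hence are isomorphic as modules over $\K[t_0,\dots,t_{n-1}]$. One of them is
\[
M_d'=W[z]\big/\big((z_1-z_1^0)^p,\dots,(z_n-z_n^0)^p\big)W[z].
\]
The operators $\nabla_i$ act on $M_d'$ and commute with the $t_k$. Let $W_d=\prod_i(z_i-z_i^0)^{p-1}M_d'$. This submodule is annihilated by all $z_i-z_i^0$, so
\[
W_d\cong W,\qquad t_k=\sum_i(u_i^0)^k\exp\psi_i(z^0).
\]
For $0\le\mu_i<p$, the lowest term of $\nabla^\mu\prod_i(z_i-z_i^0)^{p-1}w$ is a nonzero multiple of $\prod_i(z_i-z_i^0)^{p-1-\mu_i}w$. Hence $M_d'=\bigoplus_\mu\nabla^\mu W_d\cong W_d^{\oplus p^n}$, and $M_d\cong W_d^{\oplus n!p^n}$.

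By the Krull--Schmidt theorem, $W_q\cong W_d$. The Vandermonde matrix $\big((u_i^0)^k\big)$ is invertible, so this isomorphism takes $C_i(y^0)$ to $\exp\psi_i(z^0)$ for every $i$. \qed

\section{Dimension of the space of solutions}

In this section, $p>n$ and $\ka\in\F_p^\times$. By Cartier descent \cite[Theorem 5.1]{Ka}, $\dim\Sol_d$ is the dimension over $\K(z)$ of the joint kernel of the $\psi_a$. By Theorem \ref{thm2}, it also equals $\dim\Sol_q$.

\subsection{Exterior powers}
Let $V=\{x\in\K^n\mid\sum x_i=0\}=\Sing L^{\otimes n}[n-2]$. Let $0<k<p$ satisfy $\ka k=-1$. Put $d=[nk/p]$ and $d'=n-1-d$.

We use the following result of \cite[Theorems 1.8 and 1.13]{VV}. The $p$-hypergeometric solutions $q_1,\dots,q_d$ of the KZ equations with values in $V$ are linearly independent. Their annihilator has a basis $\lambda_1,\dots,\lambda_{d'}$, given by the $p$-hypergeometric solutions with parameter $-\ka$. If $dd'=0$, then $\psi_a=0$. Otherwise $\psi_a$ is a nonzero multiple of the operator $q(\xi_a)\otimes\lambda(\xi_a)$, where
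\[
q(x)=\sum_{i=1}^dx^{i-1}q_i,\qquad\lambda(x)=\sum_{j=1}^{d'}x^{j-1}\lambda_j.
\]

\begin{rem}
If $dd'\neq0$, then Theorem \ref{thm3} shows that each operator $C_a-1$ on $V$ has rank one for generic $y$. It was proved in \cite{MV2} that these operators are nonzero.
\end{rem}

We put $\binom a0=1$ for all integers $a$, and $\binom ab=0$ if $b>0$ and $a<b$.

\begin{thm}\label{thm hook}
The spaces of solutions of the KZ and qKZ equations with values in $\wedge^lV$ have dimension
\[
\sum\binom{d-j}{d-i}\binom{d'-d+i}{j},
\]
where the sum is over $0\le i\le d$ and $0\le j\le d'$ with $i+j=l$.
\end{thm}

\begin{proof}
The operator $P_{ab}-1$ has rank one on $V$, so on $\wedge^lV$ it acts as a derivation. Hence the KZ connection on $\wedge^lV$ is the exterior power of the KZ connection on $V$. Up to a nonzero factor, $\psi_a$ is the contraction with $\lambda(\xi_a)$ followed by the multiplication by $q(\xi_a)$.

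Let $V_1$ be the span of the $q_i$, and $V_2$ a complement. The operator $\psi_a$ maps $\wedge^iV_1\otimes\wedge^jV_2$ to $\wedge^{i+1}V_1\otimes\wedge^{j-1}V_2$, so we may treat each pair $(i,j)$ separately. If $i=d$ or $j=0$, the map is zero, and the summand contributes $\binom di\binom{d'}j$, as claimed.

Let $i<d$ and $j>0$. Identify $\wedge^iV_1$ with $\wedge^{d-i}V_1^*$, which turns multiplication into contraction. Evaluation on the curves $q(x)$ and $\lambda(t)$ identifies $\wedge^{d-i}V_1^*\otimes\wedge^jV_2$ with the space of polynomials $F(x_1,\dots,x_{d-i};t_1,\dots,t_j)$ which are skew-symmetric in each group of variables, of degree less than $d$ in each $x$, and of degree less than $d'$ in each $t$. Up to a factor, $\psi_a$ is the substitution $x_1=t_1=\xi_a$.

The polynomial $F|_{x_1=t_1=x}$ has degree at most $d+d'-2<n$ in $x$. So $F$ lies in the joint kernel if and only if it vanishes at $x_1=t_1$, that is,
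\[
F=\prod_{a<b}(x_a-x_b)\prod_{a<b}(t_a-t_b)\prod_{a,b}(x_a-t_b)\cdot F_0.
\]
Here $F_0$ is any polynomial, symmetric in each group of variables, of degree at most $i-j$ in each $x$ and at most $d'-d+i-j$ in each $t$. Such polynomials form a space of dimension $\binom{d-j}{d-i}\binom{d'-d+i}j$.
\end{proof}

\subsection{Steps $\ka=\pm2$}\label{sec 2}
Let $n=2g+1$ and $1\le l\le g$. We use the Satake-type correspondence of \cite[Sections 3--5]{BMV}. For all but finitely many $p$, it gives an isomorphism of KZ connections with $\ka=2$ over $\K(z)$,
\begin{equation}\label{Sat}
\wedge^lV\cong\Sing L^{\otimes n}[n-2l]\oplus\wedge^{l-2}V.
\end{equation}
The first summand corresponds to the primitive part of $\wedge^lV$. The connections with parameters $\ka$ and $-\ka$ are dual under the Shapovalov form, so \eqref{Sat} also holds for $\ka=-2$.

\begin{proof}[Proof of Theorem \ref{thm5}]
For $\ka=\pm2$, we have $d=d'=g$. By Theorem \ref{thm hook}, the space of solutions with values in $\wedge^lV$ has dimension
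\[
N_l=\sum_{0\le j\le l/2}\binom{l-j}j\binom{g-j}{l-2j}.
\]
By \eqref{Sat}, the required dimension is $N_l-N_{l-2}$, where $N_{-1}=0$. For $1\le j\le l/2$, we have
\[
\binom{l-j}j\binom{g-j}{l-2j}-\binom{l-j-1}{j-1}\binom{g-j+1}{l-2j}
=\frac{g-l+1}{g-l+1+j}\binom{l-j-1}j\binom{g-j}{l-2j},
\]
and the right-hand side vanishes for $j=l/2$.
\end{proof}

\begin{exmp}
The term with $j=0$ equals $\binom gl$. By \cite{BMV}, the $p$-hypergeometric solutions of the KZ equations span a space of at most this dimension. Hence other solutions exist for every $l\ge3$. For $l=3$, the total dimension is $\binom g3+g-2$. For $l=g$, the first term equals $1$, while the total dimension is $1,1,2,4,8,17,\dots$ for $g=1,2,\dots$.
\end{exmp}

\section{qKZ connection with $\ka\in\K\setminus\F_p$}\label{sec not}

\begin{proof}[Proof of Theorem \ref{thm4}]
Regard $\ka$ as a variable over $\K$, and put $v=u/\eta$. By Lemmas \ref{lem central} and \ref{lem Mac}, every joint eigenvalue $(\lambda_1,\dots,\lambda_n)$ of the operators $C_a$ satisfies
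\begin{equation}\label{RS}
\sum_{|I|=m}\Gamma_I(v;1)\prod_{i\in I}\lambda_i=\binom nm,\qquad m=1,\dots,n.
\end{equation}
The left-hand sides have no common zero $\lambda\ne0$: if $\lambda$ has support $I$, then the sum with $m=|I|$ has exactly one nonzero term. So the system has no solutions at infinity, and it has finitely many solutions. Hence the $\lambda_a$ are algebraic over $\K(v)$.

Consider the polynomial $\chi=\det\big(t_0-\sum t_aC_a(y)\big)$ in the variables $t_0,\dots,t_n$. Since the $C_a$ commute with the $\tau_b$, its coefficients are invariant under all shifts $T_b$. So they lie in $\K(u,\ka)=\K(v,\ka)$. They are also algebraic over $\K(v)$. Hence they lie in $\K(v)$, and we may compute them at $\ka=0$.

At $\ka=0$, we have $v=y^p$ and $C_a=K_a(y;0)^p$. The joint eigenvalues of these operators are the joint eigenvalues of the operators $K_a(y^p;0)$ on the Frobenius twist of $W$. The twist has the same composition factors as $W$, because the simple $S_n$-modules are defined over $\F_p$. Therefore
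\[
\chi=\det\Big(t_0-\sum t_aK_a(v;0)\Big).
\]
This identity of rational functions specializes to every $\ka\notin\F_p$ and every $y$ as in the theorem.

Let $p>n$. Then $W$ is semisimple, and we may assume that it is simple. We have
\[
K_a(v/\ep;0)=1-\ep\sum_{j\ne a}\frac{P_{aj}-1}{v_a-v_j}+O(\ep^2).
\]
Multiply the coefficient of $-\ep$ by $v_a$, put $v_j=x^{-j}$, and set $x=0$. The result is the shifted Jucys--Murphy element $\sum_{j<a}(P_{aj}-1)$. For $p>n$, these elements have simple joint spectrum on $W$. Hence so do the $K_a(v;0)$ for generic $v$. Two commuting collections with the same simple joint spectrum are simultaneously conjugate.
\end{proof}

\begin{rem}
For the XXX operators, the relations \eqref{RS} are known as the duality with the classical Ruijsenaars--Schneider system, see \cite{GZZ}.
\end{rem}

\begin{rem}
The first part of the proof allows a twist. Let $W=(\K^N)^{\otimes n}$ and $Q\in GL_N(\K)$. Insert $Q^{(a)}$ between the two lines of \eqref{K}. We again obtain an action of $\cT$, and now $\iota_q(X_i)$ acts on constant functions as $Q^{(i)}$. The right-hand sides of \eqref{RS} become eigenvalues of constant operators, so the $\lambda_a$ are still algebraic over $\K(v)$. Hence the $p$-curvature is isospectral to the operators $K_a(v;0)$ whose twist is obtained from $Q$ by raising its entries to the $p$-th power.
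\end{rem}

\begin{cor}
Let $p>n$ and $\ka\in\K\setminus\F_p$. If $W$ has no nonzero $S_n$-invariant vectors, then the qKZ equations have no nonzero rational solutions.
\end{cor}

\begin{proof}
A solution is fixed by all $C_a$. Then the operators $K_a(v;0)-1$ have a nonzero joint kernel for generic $v$. By the limit above, so do the elements $\sum_{j<a}(P_{aj}-1)$. For $p>n$, their joint kernel is the space of invariant vectors.
\end{proof}

\end{document}
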